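\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\VT}{\mathrm{VT}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Short Proofs for Block Deletion and Adjacent Transposition Correction in the Damerau Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by strand breakage in DNA-based storage, Gabrys, Yaakobi and Milenkovic constructed codes that correct a block of at most $b$ deletions, alone or together with a transposition of adjacent blocks. We give short proofs of both results. The deleted block is located by one identity for the number of occurrences of a pattern and the sum of their positions. No case analysis is needed, since the only property we use of the change in this number is that it is an integer. A linear combination of three patterns cancels the transposition. For fixed $b$, the two codes have $\log n+O(\log\log n)$ and $5\log n+O(\log\log n)$ redundant bits, and they meet the original bounds for all admissible $n$ and $b$. The theorem on one deletion and $\ell$ adjacent transpositions follows along the way.
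\end{abstract}

\section{Introduction}

The Damerau distance compares two strings by counting insertions, deletions, substitutions and exchanges of neighboring symbols. Coding for a single deletion is classical, and rests on the Varshamov--Tenengolts (VT) checksum~\cite{Lev}. Gabrys, Yaakobi and Milenkovic~\cite{GYM} brought transpositions into the problem, after noting that a broken DNA strand may lose a fragment or rejoin with two fragments exchanged. Their main findings are two families of binary codes of length $n$, defined by checksums and substring constraints:
\begin{enumerate}
\item Codes correcting a block of at most $b$ deletions, with redundancy $\lceil\log b\rceil\log n+O(b^2\log b\,\log(b\log n))$ \cite[Thm.~19, Cor.~20]{GYM}.
\item Codes correcting such a block together with a transposition of two adjacent blocks of the same length, with about $8\log n$ further bits \cite[Thm.~27, Cor.~28]{GYM}.
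\end{enumerate}
The proofs locate a block of odd length from the VT checksum of a balanced word, and then restore it with the shifted VT codes of Schoeny et al.~\cite{SWGY}. Even lengths require copies of the construction on $\lceil\log b\rceil$ subsequences and a bound on repeating patterns. Transpositions require an analysis of mismatched VT decoders (continued in~\cite{WVT}), runlength constraints and tensor product codes.

The first result has since been improved. The simplest later proof that we know, and the closest to ours, is due to Lenz and Polyanskii~\cite{LP}. They reach $\log n+O_b(\log\log n)$ with a VT checksum on the gaps between occurrences of $0^b1^b$. Their locating lemma treats separately the four possible changes in the number of occurrences. Their additive term is of order $b^3$; Bitar et al.~\cite{BHPV} obtain a better dependence on $b$ from a family of patterns. Ye, Sun and Ge~\cite{YSG} locate the block from the differential sequence, which for binary words covers $b\le3$. Ye and Ge~\cite{YG} recently attained the optimal $\log n+O_b(1)$.

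We know of no later construction tailored to the second result. For fixed $b$, a greedy count gives the bare existence of the two kinds of codes, with about $2\log n$ and $4\log n$ bits, and~\cite{EnGad} lowers the latter coefficient to $3$. General hashing methods make the greedy count effective, with~\cite{SGB,LGF} or without~\cite{Bui,XC} a loss of a factor of two. These methods have no formula for the check of a word. They find it by searching through the words confusable with it, whose number grows exponentially in $b$.

We prove both results with codes of the kind used in~\cite{GYM}, and with no more redundancy. Two observations do the work. First, we apply the odd-length argument of~\cite{GYM} to a pattern of frequency at most $1/(2b)$, in place of the symbol $1$. It then covers all lengths at once, and none of the cases of~\cite{LP} arises. Second, among three pattern counts there is always a linear combination that two given transpositions leave unchanged, so the same computation also handles transpositions. A short lemma on prefix sums replaces the analysis of mismatched decoders.

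The remaining ingredients are borrowed. Patterns serve as markers in~\cite{BGZ,SB,LP}, and checksums of their indicator vectors appear in~\cite{SB}. Sign arguments for differences of partial sums appear in~\cite{SB,PZ}. The row checks are those of~\cite{SWGY}, and the last parity check comes from Varshamov's greedy argument~\cite{Var}. We do not revisit the two special single-transposition codes of \cite[Cors.~5 and 14]{GYM}.

Section~\ref{sec:not} fixes the error model. Section~\ref{sec:sym} proves the prefix sum lemma and deduces the theorem on $\ell$ symbol transpositions. Sections~\ref{sec:del} and~\ref{sec:both} prove the two main results.

\section{Terminology and Notation}\label{sec:not}

Words are binary and logarithms have base two. We write $[n]=\{1,\dots,n\}$ and $(i,j]=\{i+1,\dots,j\}$. For a word $z$ of length $|z|$, put
\[
\wt(z)=\sum_s z_s,\qquad \VT(z)=\sum_s s\,z_s,\qquad S(z)=(z_1,\,z_1+z_2,\,\dots,\,\wt(z)),
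\]
all computed over the integers. The $\ell_1$ norm is denoted by $\|\cdot\|$, and the redundancy of $\cC\subseteq\{0,1\}^n$ is $n-\log|\cC|$. For block errors we assume $n\ge b\ge5$; a code for $b=5$ also serves for smaller $b$.

Let $1\le t\le b$. A \emph{$t$-deletion at $i$} removes the bits in positions $(i,i+t]$. A \emph{$t$-transposition at $j$} exchanges the blocks in positions $(j,j+t]$ and $(j+t,j+2t]$. A $1$-transposition is called an \emph{adjacent transposition}. A code corrects a class of errors if no two distinct codewords can yield the same word.

For $1\le f\le t$, the word $x^{(f,t)}=(x_f,x_{f+t},x_{f+2t},\dots)$ is a \emph{$t$-row} of $x$. A $t$-deletion deletes one bit from each $t$-row, and a $t$-transposition performs one adjacent transposition in each $t$-row. Table~\ref{tab:not} lists the notation introduced later.

\begin{table}[h]
\centering
\begin{tabular}{lll}
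Notation & Meaning & Defined in\\ \hline
$N_k(z)$, $V_k(z)$ & Number of occurrences of $0^{k-1}1$, and sum of their end positions & Section~\ref{sec:del}, Part 1\\
$\Bal(n)$ & Words whose substrings have typical pattern counts & Section~\ref{sec:del}, Part 1\\
$\sigma_k(x)$ & Pattern syndrome & Section~\ref{sec:del}, Part 2\\
$\rho_P(x)$ & Row syndrome & Section~\ref{sec:del}, Part 3\\
$h(x)$ & Linear check for a few errors in three short intervals & Section~\ref{sec:both}
\end{tabular}
\caption{Notation used in the constructions.}\label{tab:not}
\end{table}

\section{Codes Correcting a Deletion and Several Adjacent Transpositions}\label{sec:sym}

We first check that the transpositions may be assumed to precede the deletion, a fact also used in~\cite{GYM}.

\begin{claim}\label{cl:order}
A single deletion followed by an adjacent transposition has the same effect as at most one adjacent transposition followed by a single deletion. The position of the deletion changes by at most one.
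\end{claim}
\begin{IEEEproof}
The operations commute unless the exchanged bits are the two neighbors of the deleted bit. If these neighbors are equal, the exchange does nothing. Otherwise one of them equals the deleted bit. Deleting that neighbor instead gives the same word, and now the operations commute.
\end{IEEEproof}

The next lemma compares two competing words directly, so that no decoder has to be followed.

\begin{lemma}\label{lem:prefix}
Suppose that $z$ and $z'$ yield the same word, each through at most $\ell$ adjacent transpositions followed by one deletion, and that the two deletion positions differ by at most $L$. If $\wt(z)\equiv\wt(z')\pmod 2$ and $\VT(z)\equiv\VT(z')\pmod M$ for some $M>L+2\ell$, then
\[
\|S(z)-S(z')\|\le4\ell .
\]
\end{lemma}
\begin{IEEEproof}
By the parity condition both deletions remove the same bit $a$, so $\wt(z)=\wt(z')$. Up to exchanging $z$ and $z'$, the words just before the deletions are $uamv$ and $umav$, with $|m|\le L$. The vector $G=S(uamv)-S(umav)$ consists of the entries $a-m_s$ and zeros. No two of these have opposite signs, so $|\sum_sG_s|=\|G\|\le L$.

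An adjacent transposition changes only one prefix sum, by at most one. Hence $S(z)-S(z')=G+E$ with $\|E\|\le2\ell$. The entries of $S(z)$ add up to $(|z|+1)\wt(z)-\VT(z)$, so $\sum_s(G_s+E_s)$ is a multiple of $M$. Its absolute value is at most $L+2\ell$, so it is zero. Therefore $\|G\|=|\sum_sE_s|\le2\ell$, and $\|G+E\|\le4\ell$.
\end{IEEEproof}

This already gives \cite[Thm.~11]{GYM}, for the same code.

\begin{theorem}\label{th:sym}
Let $\cC_H\subseteq\{0,1\}^n$ have minimum Hamming distance at least $4\ell+1$. For all integers $a,c$, the code
\[
\{x:\ \VT(x)\equiv a\bmod(n+2\ell+1),\ \ \wt(x)\equiv c\bmod2,\ \ (S(x)\bmod2)\in\cC_H\}
\]
corrects at most one deletion together with at most $\ell$ adjacent transpositions.
\end{theorem}
\begin{IEEEproof}
If codewords $x,x'$ yield the same word, then $\|S(x)-S(x')\|\le4\ell$. This is immediate if no bit is deleted, and otherwise follows from Claim~\ref{cl:order} and Lemma~\ref{lem:prefix} with $L=n-1$. Thus $S(x)\equiv S(x')\pmod2$, which gives $x=x'$.
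\end{IEEEproof}

\section{Codes for Correcting One Block of Deletions}\label{sec:del}

The idea is as follows. Suppose that a pattern has frequency $\mu$, and that a block of length $t$ is removed from one place and another is inserted $L$ positions further on. About $\mu L$ occurrences of the pattern move back by $t$. If the total number of occurrences is unchanged, then in effect an integer number $e$ of them move forward by about $L$. The sum of their positions changes by about $(e-t\mu)L$. When $0<t\mu\le1/2$, this change cannot vanish for large $L$, whatever $e$ may be.

\textbf{Part 1. Counting a pattern.} For $k\ge1$, let $N_k(z)$ be the number of occurrences of $0^{k-1}1$ in $z$, and let $V_k(z)$ be the sum of the positions at which they end.

\begin{example}
In $z=0010001101$ the pattern $001$ ends at positions $3$ and $7$, so $N_3(z)=2$ and $V_3(z)=10$. For every word, $N_1=\wt$ and $V_1=\VT$.
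\end{example}

Two occurrences of $0^{k-1}1$ never overlap. Consequently:
\begin{itemize}
\item[(a)] flipping one bit changes $N_k$ by at most one;
\item[(b)] $N_k(uv)-N_k(u)-N_k(v)\in\{0,1\}$ for all words $u,v$.
\end{itemize}
Let $\Bal(n)$ be the set of words $x\in\{0,1\}^n$ such that, for every $k\ge1$ and every substring $m$ of $x$,
\begin{equation}\label{eq:bal}
\bigl|N_k(m)-2^{-k}|m|\bigr|\le2\sqrt{|m|\log n}.
\end{equation}
The following routine estimate is proved in Appendix~\ref{app:bal}.

\begin{claim}\label{cl:bal}
$|\Bal(n)|\ge2^{n-1}$.
\end{claim}

\textbf{Part 2. Locating the block.} A \emph{replacement} turns $z=upv$ into $z'=uqv$, where $|p|,|q|\le2b$ and $|z|,|z'|\le n$. Both $t$-deletions and $t$-transpositions are replacements.

\begin{claim}\label{cl:rep}
For $k\le4b$, every replacement satisfies
\begin{equation}\label{eq:rep}
V_k(z)-V_k(z')=\bigl(N_k(z)-N_k(z')\bigr)|u|+\bigl(|p|-|q|\bigr)N_k(v)+\delta,\qquad|\delta|\le18b^2 .
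\end{equation}
Moreover, it changes $N_k$ by at most $2b$ and $V_k$ by at most $4bn$.
\end{claim}
\begin{IEEEproof}
Call an occurrence in $z$ \emph{central} if it lies neither inside $u$ nor inside $v$. Central occurrences end at distinct positions $|u|+s$ with $1\le s<|p|+k\le6b$, so their offsets $s$ add up to some $\theta\in[0,18b^2]$. Thus
\[
V_k(z)=V_k(u)+V_k(v)+\bigl(N_k(z)-N_k(u)\bigr)|u|+|p|\,N_k(v)+\theta .
\]
Subtracting the same formula for $z'$ gives \eqref{eq:rep}. Since occurrences are disjoint, each of the two words has at most $2b$ central ones. These contribute between $0$ and $2bn$ to $V_k$, while each of the at most $n$ occurrences in $v$ moves by at most $2b$. This gives the last assertion.
\end{IEEEproof}

Define the pattern syndrome
\[
\sigma_k(x)=\bigl(N_k(x)\bmod9b,\ \ V_k(x)\bmod17bn\bigr).
\]
By Claim~\ref{cl:rep}, if $k\le4b$ and $x,x'$ are at most four replacements apart, then
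\begin{equation}\label{eq:exact}
\sigma_k(x)=\sigma_k(x')\quad\Longrightarrow\quad N_k(x)=N_k(x')\ \text{ and }\ V_k(x)=V_k(x').
\end{equation}
For the rest of this section, let $k=\lceil\log b\rceil+1$ and $P_1=300\,b^3\lceil\log n\rceil$.

\begin{lemma}\label{lem:loc}
Let $x\in\Bal(n)$ and $x'\in\{0,1\}^n$ satisfy $\sigma_k(x)=\sigma_k(x')$. If a $t$-deletion at $i$ in $x$ and a $t$-deletion at $i'$ in $x'$ yield the same word, then $L=|i-i'|<P_1$.
\end{lemma}
\begin{IEEEproof}
In some order, the two words are $upmv$ and $umqv$, where $|p|=|q|=t$ and $|m|=L$. They have the same $N_k$ and $V_k$ by \eqref{eq:exact}. In particular, deleting $p$ and deleting $q$ lower $N_k$ by the same integer $e$. Apply \eqref{eq:rep} to both deletions and subtract:
\[
\bigl|\,t\bigl(N_k(mv)-N_k(v)\bigr)-eL\,\bigr|\le36b^2 .
\]
By (b), $|tN_k(m)-eL|\le37b^2$. Put $\mu=2^{-k}$, so that $1/(4b)<\mu\le1/(2b)$. As $0<t\mu\le1/2$ and $e$ is an integer, we have $t\mu\le|t\mu-e|$. Since $m$ is a substring of $x$, \eqref{eq:bal} gives
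\begin{equation}\label{eq:key}
t\mu L\le|t\mu L-eL|\le37b^2+2t\sqrt{L\log n}.
\end{equation}
Hence $L\le148b^3+8b\sqrt{L\log n}$. One of the two terms on the right is at least $L/2$, so $L\le\max\{296b^3,\,256b^2\log n\}<P_1$.
\end{IEEEproof}

\begin{remark}
The odd-length argument of~\cite{GYM} is this computation for the pattern $1$. There $\mu=1/2$, and $t\mu-e$ can vanish when $t$ is even.
\end{remark}

\textbf{Part 3. Assembling the code.} Define the row syndrome
\[
\rho_P(x)=\bigl(\wt(x^{(f,t)})\bmod2,\ \ \VT(x^{(f,t)})\bmod P\bigr)_{1\le f\le t\le b}.
\]
It takes at most $(2P)^B$ values, where $B=b(b+1)/2$. For each possible value $\alpha$ of the pair of syndromes, let
\[
\cC_D(n,b,\alpha)=\{x\in\Bal(n):\ (\sigma_k(x),\rho_{P_1}(x))=\alpha\}.
\]

\begin{theorem}\label{th:del}
The code $\cC_D(n,b,\alpha)$ corrects any block of at most $b$ consecutive deletions.
\end{theorem}
\begin{IEEEproof}
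Suppose that codewords $x,x'$ yield the same word. Its length determines the number $t$ of deleted bits, and we may assume $t\ge1$. By Lemma~\ref{lem:loc}, the two deletion positions differ by less than $P_1$, so the same holds within each $t$-row. Lemma~\ref{lem:prefix} with $\ell=0$ and $M=P_1$ shows that corresponding $t$-rows are equal. Thus $x=x'$.
\end{IEEEproof}

Taking the most frequent $\alpha$ and using Claim~\ref{cl:bal}, we obtain the redundancy.

\begin{corollary}\label{cor:del}
For some $\alpha$, the redundancy of $\cC_D(n,b,\alpha)$ is at most
\[
\log(306\,b^2n)+B\log(2P_1)=\log n+O\bigl(b^2\log(b\log n)\bigr).
\]
\end{corollary}

\begin{remark}
Decoding takes $O(n\log b)$ arithmetic operations. The row parities reveal the bit lost from each $t$-row, which leaves one candidate for each position of the block. The proof above uses the balance of the transmitted word only, so any candidate with the correct $\sigma_k$ and the correct $t$-row checks is that word. Consecutive candidates differ in at most two bits, so these checks can be updated in $O(k)$ operations.
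\end{remark}

\section{Codes for Correcting a Block Deletion and an Adjacent Block Transposition}\label{sec:both}

We now allow, for any $t\le b$, one $t$-deletion and at most one $t$-transposition. They may occur in either order and may overlap. We call this a \emph{$t$-error at $i$} if the deletion is at $i$. The words obtained from $x$ in this way form the ball $\mathcal B_{BT\wedge D,b}(x)$ of~\cite{GYM}.

By \eqref{eq:rep}, a transposition has a large effect on $V_k$ only if it changes $N_k$. Two competing codewords undergo at most two transpositions in all, so three patterns suffice to eliminate both changes. Put
\[
\kappa=\lceil\log b\rceil+6,\qquad K=\{\kappa,\kappa+5,\kappa+10\},\qquad P_2=2^{48}b^3\lceil\log n\rceil .
\]
Since $b\ge5$, every $k\in K$ is at most $4b$. We have not optimized the constants.

\begin{lemma}\label{lem:loc2}
Let $x,x'\in\Bal(n)$ satisfy $\sigma_k(x)=\sigma_k(x')$ for all $k\in K$. If a $t$-error at $i$ in $x$ and a $t$-error at $i'\ge i$ in $x'$ yield the same word, then $L=i'-i\le\frac45P_2$.
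\end{lemma}
\begin{IEEEproof}
Let $d,d'\in\mathbb Z^3$ be the changes in $(N_k)_{k\in K}$ caused by the two transpositions, with the zero vector for an absent one. A transposition cuts a word into four pieces and reorders them, so by (b) all entries of $d,d'$ lie in $[-3,3]$. Choose two independent vectors, among $d$, $d'$ and the standard basis vectors, whose span contains $d$ and $d'$. Their cross product $\lambda=(\lambda_k)_{k\in K}$ is a nonzero integer vector orthogonal to $d$ and $d'$, with $|\lambda_k|\le18$. Put
\[
N=\sum_{k\in K}\lambda_kN_k,\qquad V=\sum_{k\in K}\lambda_kV_k,\qquad\mu=\sum_{k\in K}\lambda_k2^{-k}.
\]
The integer $2^{\kappa+10}\mu=32^2\lambda_\kappa+32\lambda_{\kappa+5}+\lambda_{\kappa+10}$ is nonzero, because $\lambda\ne0$ and every $|\lambda_k|<32$. Therefore
\[
2^{-17}/b<|\mu|<19\cdot2^{-\kappa}<1/(2b).
\]

We repeat the proof of Lemma~\ref{lem:loc} for $N$ and $V$. By linearity, \eqref{eq:bal} and \eqref{eq:rep} hold for $N,V,\mu$ in place of $N_k,V_k,2^{-k}$, with their error bounds multiplied by $54$. By \eqref{eq:exact}, $x$ and $x'$ have the same $N$ and $V$. Neither transposition changes $N$. Hence each contributes only the term $\delta$ in \eqref{eq:rep}, and both deletions lower $N$ by the same integer $e$. Let $v,v'$ be the suffixes that follow the two deleted blocks when they are deleted. Applying \eqref{eq:rep} to the at most four operations gives
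\[
\bigl|\,t\bigl(N(v)-N(v')\bigr)-eL\,\bigr|\le54\cdot72b^2 .
\]

Let $m$ be the substring of $x$ in positions $(i+t,i'+t]$. The first $L$ bits of $v$ differ from $m$ only through a transposition made before a deletion. The remaining bits differ from $v'$ only through transpositions made after the deletions. Each transposition alters at most $2b$ bits, so $v$ and $mv'$ differ in at most $4b$ positions. By (a) and (b), $|N(v)-N(v')-N(m)|\le54(4b+1)$, and so $|tN(m)-eL|\le54\cdot77b^2$. As in \eqref{eq:key},
\[
t|\mu|L\le|t\mu L-eL|\le54\bigl(77b^2+2t\sqrt{L\log n}\bigr).
\]
Hence $L\le2^{30}b^3+2^{24}b\sqrt{L\log n}$, and $L\le\max\{2^{31}b^3,\,2^{50}b^2\log n\}\le\frac45P_2$.
\end{IEEEproof}

After the row checks, two competing words will differ in only a few bits, which lie in three short intervals. One linear check separates them. Call a nonempty set $A\subseteq[n]$ \emph{clustered} if $|A|\le8b$ and $A$ is covered by three intervals of length $P_2$.

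\begin{claim}\label{cl:lin}
For $r=\lfloor2\log n+8b\log(3P_2)\rfloor$, there are $h_1,\dots,h_n\in\mathbb F_2^r$ such that $\sum_{s\in A}h_s\ne0$ for every clustered set $A$.
\end{claim}
\begin{IEEEproof}
Choose the vectors in order. Each clustered set with largest element $s$ forbids one value of $h_s$. One of its intervals may be taken to end at $s$, and there are at most $n^2$ choices for the other two. Given the intervals, there are at most $(3P_2)^{8b-1}$ choices for its remaining elements. Since $n^2(3P_2)^{8b-1}<2^r$, some value of $h_s$ is available.
\end{IEEEproof}

Put $h(x)=\sum_sx_sh_s$ and define
\[
\cC_{TD}(n,b,\alpha)=\bigl\{x\in\Bal(n):\ \bigl((\sigma_k(x))_{k\in K},\ \rho_{P_2}(x),\ h(x)\bigr)=\alpha\bigr\}.
\]

\begin{theorem}\label{th:both}
The code $\cC_{TD}(n,b,\alpha)$ corrects a deletion of a block of any length $t\le b$ together with at most one transposition of two adjacent blocks of length $t$, in either order.
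\end{theorem}
\begin{IEEEproof}
Suppose that codewords $x,x'$ yield the same word $y$. Its length determines $t$. Let the two $t$-errors be at $i$ and $i'=i+L$, where $L\ge0$ by symmetry. Lemma~\ref{lem:loc2} gives $L\le\frac45P_2$.

Each $t$-row of $x$ or $x'$ undergoes one deletion and at most one adjacent transposition. By Claim~\ref{cl:order} we may put the transpositions first, after which the deletion positions in corresponding rows differ by at most $L+2$. Since $P_2>L+4$, Lemma~\ref{lem:prefix} applies with $\ell=1$. Corresponding rows thus differ in at most four prefix sums, and hence in at most eight bits. So $x$ and $x'$ differ in at most $8b$ positions.

Let the transpositions be at $j$ and $j'$, chosen arbitrarily if absent. Consider a position $s$ outside
\[
(i,i'+t]\ \cup\ (j,j+3t]\ \cup\ (j',j'+3t].
\]
Both $x_s$ and $x'_s$ equal $y_s$ if $s\le i$, and both equal $y_{s-t}$ if $s>i'+t$. Each of the three intervals has length at most $P_2$. The set of positions where $x$ and $x'$ differ is therefore empty or clustered. As $h(x)=h(x')$, it is empty.
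\end{IEEEproof}

Averaging over $\alpha$ as before yields the following bound.

\begin{corollary}\label{cor:both}
For some $\alpha$, the redundancy of $\cC_{TD}(n,b,\alpha)$ is at most
\[
1+3\log(153\,b^2n)+B\log(2P_2)+2\log n+8b\log(3P_2)=5\log n+O\bigl(b^2\log(b\log n)\bigr).
\]
\end{corollary}

\begin{remark}
The row parities again reveal the deleted bits. A decoder therefore tests $O(n^2)$ candidates for membership in the code, each in time polynomial in $n$ and $b$. The vectors $h_s$ are chosen once for the whole code, in polynomial time for fixed $b$. They replace the Gilbert--Varshamov components of the tensor product code in~\cite{GYM}.
\end{remark}

\section{Conclusion}

Both block theorems of~\cite{GYM} follow from the identity \eqref{eq:rep}, which locates the deleted block, and Lemma~\ref{lem:prefix}, which controls the rows. Table~\ref{tab:sum} compares the leading terms. Appendix~\ref{app:cmp} verifies that the full bounds of Corollaries~\ref{cor:del} and~\ref{cor:both} are at most those of~\cite{GYM} throughout the ranges stated there. It would be interesting to know how far the coefficient $5$ can be lowered with checks of this form.

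\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Errors corrected & Result & Redundancy in~\cite{GYM} & Redundancy here\\ \hline
One deletion and $\ell$ adjacent transpositions & Theorem~\ref{th:sym} & $(2\ell+1)\log n$ & same code\\
One block of at most $b$ deletions & Theorem~\ref{th:del} & $\lceil\log b\rceil\log n$ & $\log n$\\
One block deletion and one block transposition & Theorem~\ref{th:both} & $(\lceil\log b\rceil+8)\log n$ & $5\log n$
\end{tabular}
\caption{Leading terms of the redundancy for fixed $b$ and $\ell$.}\label{tab:sum}
\end{table}

\appendices

\section{Proof of Claim~\ref{cl:bal}}\label{app:bal}

We use the bounded differences inequality~\cite{McD}. If $X$ is uniform on $\{0,1\}^L$ and flipping one bit changes the real function $F$ by at most one, then for $\tau>0$,
\[
\Pr\bigl(|F(X)-\mathbb EF(X)|\ge\tau\bigr)\le2e^{-2\tau^2/L}.
\]
By (a), this applies to $F=N_k$. The mean $2^{-k}\max\{L-k+1,0\}$ is within $(k-1)2^{-k}\le1/4$ of $2^{-k}L$. Taking $\tau=\frac74\sqrt{L\log n}$, we see that a given nonempty substring of a uniform word of length $n$ violates \eqref{eq:bal}, for a given $k$, with probability at most $2n^{-6}$. There are at most $n^2$ such substrings, and \eqref{eq:bal} always holds for $k>n$. Hence the word lies outside $\Bal(n)$ with probability at most $2n^{-3}\le1/2$.

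\section{Comparison of the Redundancy Bounds}\label{app:cmp}

Let $n\ge50b$, $c=\lceil\log b\rceil\ge3$ and $Q=4b^4\log n$. The bound of \cite[Cor.~20]{GYM}, stated for odd $b\ge5$, is
\[
c\Bigl(\log(bn+b^2)+B\bigl(\log(2(b^5\log n+b))+1\bigr)\Bigr)+1\ \ge\ 3\log(bn)+3B\log Q .
\]
The bound of Corollary~\ref{cor:del} is no larger, since $306b^2n\le(bn)^3$ and $2P_1\le Q^3$.

The bound of \cite[Cor.~28]{GYM}, stated for $b\ge6$, is
\begin{multline*}
c\Bigl(\log(bn+5b^2)+B\bigl(\log(2b^4\log n+2)+1\bigr)+2\Bigr)+8\log n+64b\log(4b^5\log n+2b)\\
\ge\ 11\log n+(cB+64b)\log Q .
\end{multline*}
In this range $\log n>8$ and $b^{13}>2^{33}$, so $3P_2\le2^{50}b^3\log n\le Q^4$. Also $306b^2\le n^2$. The bound of Corollary~\ref{cor:both} is therefore at most $11\log n+(4B+32b)\log Q$. Finally, $4B+32b\le cB+64b$, because $c\ge4$ when $b\ge9$, and $B\le32b$ when $b\le8$.

\end{document}
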